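\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\rS}{\mathrm{S}}

\begin{document}

\title{A radial proof of the Frobenius theorem for $\mathbb{N}$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graded manifolds, Frobenius theorem}
\subjclass{58A50, 58A30, 53C12}

\begin{abstract}
This paper gives a short proof of the Frobenius theorem for $\bN$-manifolds, due to Bursztyn, Cueca and Mehta. All the adapted coordinates are obtained at once from one linear transport equation, using only the basic theory of ordinary differential equations.
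\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\bN$-manifold is a space whose local coordinates have non-negative integer degrees and commute up to the Koszul sign. Such spaces encode Lie algebroids \cite{vai}, Courant algebroids \cite{roy} and their higher analogues.

The subject of this paper is the Frobenius theorem for $\bN$-manifolds, proved by Bursztyn, Cueca and Mehta in \cite[Thm.~6.4]{bcm}: near any point, an involutive distribution is generated by some of the partial derivatives of a suitable chart. The original proof describes $\bN$-manifolds, vector fields and distributions by means of coalgebra bundles. Generators of degree zero are straightened with the classical Frobenius theorem and flat partial connections. Those of negative degree are straightened by a double induction, with separate arguments for the two parities. Our goal is to prove the same statement by one construction that treats all the generators together.

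To explain the idea, write the generators of the distribution as
$$
X_a=\partial_{y^a}+\sum_i f_a^i(y,z)\,\partial_{z^i}
$$
in coordinates $\{y^a,z^i\}$. We need to replace the $z^i$ by functions that all the $X_a$ annihilate. We look for them along the rays $t\mapsto ty$, by solving
\begin{equation}\label{eq:intro}
\partial_t g+\sum_{a,j} y^a f_a^j(ty,z)\,\partial_{z^j}g=0,\qquad g|_{t=0}=z^i,
\end{equation}
and setting $t=1$. The point is that the factor $y^a$ cancels the degree of $X_a$, so the operator in \eqref{eq:intro} has degree zero. Functions of a fixed degree on an $\bN$-manifold are locally just smooth maps into a finite-dimensional vector space. Hence \eqref{eq:intro} is a classical linear transport equation. The existence of its solutions produces the new chart, and their uniqueness shows that $X_a=\partial_{y^a}$ in that chart.

There is no induction on the degree or the rank, and no distinction between even and odd generators. We use neither a graded inverse function theorem nor any earlier Frobenius theorem; the classical one comes out as the case of degree $0$.

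\begin{remark}[Other proofs]
Grabowska and Grabowski \cite{gg} recover the theorem from a version for homogeneity supermanifolds. The proofs closest to ours are those of Grabowski and L\'opez-Gord\'on \cite[$\S$5]{gl}, for supermanifolds with a homogeneity action, and of \v{S}molka and Vysok\'y \cite[$\S$2]{sv}, for $\bZ$-graded manifolds. Both settings are more general than the one considered here. Both proofs begin, as ours does, with commuting generators. They then take one flow for each generator, with a time parameter that may be odd or of nonzero degree, and invert maps built from these flows. In \cite{gl} the flows are supplied by Shander's straightening theorem \cite{sha}. In \cite{sv} they are supplied by the theory developed in \cite{sv:flows}, and are combined with the graded inverse function theorem in an induction on the rank. Lemmas~\ref{lem:transport} and \ref{lem:radial} below replace this analytic part, together with the results it relies on.
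\hfill $\diamond$
\end{remark}

The ideas we use have classical sources. For the reduction to commuting generators, see Lundell \cite{lun}. Solving a completely integrable system along rays goes back to Mayer \cite{may}, see also \cite[Ch.~X, $\S$9]{die}. A closely related rescaling argument is used by Bursztyn, Lima and Meinrenken \cite{blm} to prove splitting theorems by means of Euler-like vector fields. Multiplying odd vector fields by odd parameters to obtain an even one is a standard device in supergeometry, cf.\ \cite{dm}. Our contribution is to observe that the radial method removes the need for any graded integration theory in the Frobenius theorem for $\bN$-manifolds.

Section~\ref{S2} recalls the definitions and constructs the commuting generators. Section~\ref{S3} treats the transport equation, and Section~\ref{S4} contains the proof of the main result, Theorem~\ref{thm:frob}.

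\section{$\bN$-manifolds and distributions}\label{S2}

In this section we fix notation, following the definitions of \cite{bcm}, and carry out the algebraic step of the proof.

\subsection{Functions and vector fields}

Let $\bV=\oplus_{i=1}^n V_i$ be a graded vector space with $\dim V_i=m_i<\infty$. We write $\rS^\bullet\bV$ for its graded symmetric algebra and $\rS^k\bV$ for the part of total degree $k$. An \emph{$n$-manifold} $\cM=(M,C_\cM)$ of dimension $m_0|\cdots|m_n$ consists of a smooth manifold $M$ of dimension $m_0$ and a sheaf $C_\cM$ of graded commutative algebras locally isomorphic to $C^\infty_M\otimes \rS^\bullet\bV$. A \emph{chart} is an ordinary chart $U\subseteq M$ with such an isomorphism over it. Its \emph{coordinates} $\{w^j\}=\{x^\alpha,e^\beta\}$ are the coordinates $x^\alpha$ of $U$ and a homogeneous basis $e^\beta$ of $\bV$. The chart is \emph{centered at $p$} if all $x^\alpha$ vanish at $p$.

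In a chart, the functions of degree $k$ are
\begin{equation}\label{eq:Ck}
C^k_\cM(U)=C^\infty(U,\rS^k\bV),\qquad \dim \rS^k\bV<\infty.
\end{equation}
Thus functions of degree $0$ are ordinary smooth functions, and functions of negative degree vanish. Any function $f$ is locally a finite sum of homogeneous ones, and we denote its component of degree $0$ by $f^0$.

\emph{Vector fields} are graded derivations of $C_\cM$, with bracket $[X,Y]=XY-(-1)^{|X||Y|}YX$. The partial derivative $\partial_{w^j}$ has degree $-|w^j|$, and every vector field on a chart satisfies
\begin{equation}\label{eq:expand}
X=\sum_j X(w^j)\,\partial_{w^j}.
\end{equation}
Indeed, the difference of the two sides kills the coordinates. Its restriction to $C^\infty(U)$ vanishes, since its components in a basis of $\rS^\bullet\bV$ are ordinary vector fields that kill the $x^\alpha$. By the Leibniz rule it is zero.

Vector fields $X_1,\ldots,X_d$ are \emph{linearly independent at $p$} if the tangent vectors $f\mapsto X_a(f)^0(p)$ are linearly independent. By \eqref{eq:expand}, this says that the real matrix $\big(X_a(w^j)^0(p)\big)$ has rank $d$.

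\subsection{Commuting generators}

\begin{definition}\label{def:dist}
A graded sheaf $\cD$ of $C_\cM$-submodules of the vector fields is a \emph{distribution of rank $d_0|\cdots|d_n$} if $M$ is covered by open sets $U$ for which $\cD(U)$ has $d=d_0+\cdots+d_n$ generators, $d_k$ of them of degree $-k$, that are linearly independent at each point of $U$. It is \emph{involutive} if $[\cD,\cD]\subseteq\cD$.
\end{definition}

The next lemma is standard (cf.\ \cite{gl,lun,sv}). It is the only place where involutivity is used.

\begin{lemma}\label{lem:frame}
Let $\cD$ be an involutive distribution of rank $d_0|\cdots|d_n$, and let $p\in M$. There is a chart $U$ centered at $p$ with coordinates $\{y^a,z^i\}$, where $d_k$ of the $y^a$ have degree $k$, and there are vector fields
\begin{equation}\label{eq:frame}
X_a=\partial_{y^a}+\sum_i f_a^i\,\partial_{z^i},\qquad |f_a^i|=|z^i|-|y^a|,
\end{equation}
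that generate $\cD(U')$ for every open $U'\subseteq U$ and satisfy $[X_a,X_b]=0$ for all $a,b$.
\end{lemma}

\begin{proof}
Take generators $X'_1,\ldots,X'_d$ as in Definition~\ref{def:dist}, and a chart $U$ centered at $p$ inside their domain. By linear independence, we can pick $d$ of the coordinates, $y^1,\ldots,y^d$, so that the matrix $B_{ab}=X'_a(y^b)$ has $B^0(p)$ invertible. Call the other coordinates $z^i$. Since $B^0_{ab}=0$ unless $|y^b|=-|X'_a|$, we can order the $X'_a$ and the $y^a$ so that $|y^a|=-|X'_a|$ and these numbers are nondecreasing.

Now $|B_{ab}|=|y^b|-|y^a|$, so $B$ is block triangular, and its diagonal blocks are matrices of ordinary functions invertible at $p$. After shrinking $U$, back substitution gives an inverse of $B$ with entries of the same degrees. The vector fields $X_a=\sum_b (B^{-1})_{ab}X'_b$ have degree $-|y^a|$ and satisfy $X_a(y^b)=\delta_a^b$, so they have the form \eqref{eq:frame}.

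Let $X\in\cD(U')$. Multiplying by bump functions and extending by zero, we see that near each point of $U'$ it is a combination of the $X'_a$, hence of the $X_a$. Applying it to the $y^a$ identifies the coefficients, so $X=\sum_a X(y^a)X_a$ on all of $U'$. In particular $[X_a,X_b]=0$, because this section of $\cD$ kills every $y^c$.
\end{proof}

\section{Transport in degree zero}\label{S3}

In this section we apply the method of characteristics to vector fields of degree zero. Let $I=[0,1]$. We need two facts about ordinary differential equations, see e.g.\ \cite[Chs.~IV and V]{har}.

\begin{itemize}
\item[(i)] Let $v_t$, $t\in I$, be a smooth time-dependent vector field on an open set $U\subseteq\bR^{m_0}$, with $v_t(p)=0$ for all $t$. Then its flow $\phi_t$, with $\phi_0=\mathrm{id}$, is defined for all $t\in I$ on an open neighborhood $W_0$ of $p$, and $(t,x)\mapsto(t,\phi_t(x))$ is a diffeomorphism from $I\times W_0$ onto an open subset of $I\times U$.
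\item[(ii)] A finite-dimensional linear system $\partial_t u+A(t,x)u=0$, with $A$ smooth, has exactly one solution on $I$ with a prescribed value at a given time. If that value is smooth in the parameter $x$, the solution is smooth in $(t,x)$.
\end{itemize}

Fix a chart $U$ of $\cM$ with coordinates $\{x^\alpha,e^\beta\}$ and a point $p\in U$. We form $I\times\cM_{|U}$ by adding $t$ as a coordinate of degree $0$. As in \eqref{eq:Ck}, a function of degree $k$ over an open set $W\subseteq I\times U$ is a smooth map $g:W\to\rS^k\bV$. Fixing $t$ gives a function $g_t$ on $\cM$ over the slice $W_t=\{x\,|\,(t,x)\in W\}$.

\begin{lemma}\label{lem:transport}
Consider a vector field of degree zero on $I\times\cM_{|U}$ of the form
$$
L=\partial_t+\sum_\alpha v^\alpha\partial_{x^\alpha}+\sum_\beta c^\beta\partial_{e^\beta},
$$
with $v^\alpha(t,p)=0$ for all $t$. Then $I\times\{p\}$ has an open neighborhood $W$ such that:
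\begin{itemize}
\item[(a)] for each $f\in C^k_\cM(W_0)$ there is a unique function $g$ of degree $k$ over $W$ with $Lg=0$ and $g_0=f$;
\item[(b)] the map $T:f\mapsto g_1$ takes coordinates on $\cM_{|W_0}$ to coordinates on $\cM_{|W_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The $v^\alpha$ have degree $0$, so they define an ordinary time-dependent vector field on $U$. Take $\phi_t$ and $W_0$ as in (i), and let $W=\{(t,\phi_t(x))\,|\,t\in I,\ x\in W_0\}$. The operator $\sum_\beta c^\beta\partial_{e^\beta}$ preserves degrees and is linear over the smooth functions of $(t,x)$. It therefore acts on functions of degree $k$ by a smooth matrix $A_k(t,x)\in\operatorname{End}(\rS^k\bV)$. In terms of $u(t,x)=g(t,\phi_t(x))$, the equation $Lg=0$ reads
$$
\partial_t u+A_k(t,\phi_t(x))\,u=0.
$$
By (ii), both $g\mapsto g_0$ and $g\mapsto g_1$ are bijections from the solutions of degree $k$ to the functions of degree $k$ on the respective slice. This proves (a) and shows that $T$ is a linear bijection in each degree.

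Since $L$ is a derivation, a product of solutions is a solution, so $T$ is multiplicative. In degree $0$ we have $Tf=f\circ\phi_1^{-1}$. The same construction applies to every open subset of $W_0$ and commutes with restrictions. Hence $T$ is an isomorphism of sheaves of graded algebras covering the diffeomorphism $\phi_1:W_0\to W_1$. It carries a chart on $W_0$ with coordinates $w^j$ to a chart on $W_1$ with coordinates $Tw^j$, which is (b).
\end{proof}

\section{The Frobenius theorem}\label{S4}

In this section we apply Lemma~\ref{lem:transport} to equation \eqref{eq:intro}.

Let $U$, $\{y^a,z^i\}$ and $X_a$ be as in Lemma~\ref{lem:frame}, and shrink $U$ to a coordinate ball centered at $p$. The substitution
$$
(h^*F)(t,y,z)=F(ty,z)
$$
is then a degree-preserving algebra map from functions on $\cM_{|U}$ to functions on $I\times\cM_{|U}$. Note that each $y^a$ is multiplied by the same factor $t$, whatever its degree. On $I\times\cM_{|U}$ we define
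\begin{equation}\label{eq:LY}
L=\partial_t+\sum_{b,i}y^b\,(h^*f_b^i)\,\partial_{z^i},
\qquad
Y_a=\partial_{y^a}+t\sum_i (h^*f_a^i)\,\partial_{z^i}.
\end{equation}
By \eqref{eq:frame}, $L$ has degree $0$ and $Y_a$ has degree $-|y^a|$. The vector field $Y_a$ does not involve $\partial_t$, and it interpolates between $\partial_{y^a}$ and $X_a$: for any function $g$,
\begin{equation}\label{eq:ends}
(Y_ag)_0=\partial_{y^a}g_0,\qquad (Y_ag)_1=X_ag_1.
\end{equation}

\begin{lemma}\label{lem:radial}
For every $a$, we have $LY_a=Y_aL$.
\end{lemma}

\begin{proof}
The chain rule gives
$$
\partial_{z^i}h^*F=h^*\partial_{z^i}F,\qquad
\partial_{y^a}h^*F=t\,h^*\partial_{y^a}F,\qquad
\partial_t h^*F=\sum_b y^b\,h^*\partial_{y^b}F.
$$
(These identities hold for ordinary functions and for coordinates, and pass to products by the Leibniz rule.) Therefore
$$
Y_a\,h^*F=t\,h^*(X_aF),\qquad L\,h^*F=\sum_b y^b\,h^*(X_bF).
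$$
Apply $L$ to the first identity and $Y_a$ to the second. Since $Lt=1$ and $Y_ay^b=\delta_a^b$, we get
\begin{align*}
LY_a\,h^*F&=h^*(X_aF)+t\sum_b y^b\,h^*(X_bX_aF),\\
Y_aL\,h^*F&=h^*(X_aF)+t\sum_b(-1)^{|y^a||y^b|}\,y^b\,h^*(X_aX_bF).
\end{align*}
The right-hand sides agree because $[X_b,X_a]=0$. Taking $F=z^i$ shows that the vector field $[L,Y_a]$ kills $z^i$. It also kills $t$ and the $y^b$, which both $L$ and $Y_a$ send to constants. By \eqref{eq:expand}, it is zero.
\end{proof}

The main result now follows.

\begin{theorem}[Frobenius theorem for $\bN$-manifolds]\label{thm:frob}
Suppose that $\cD$ is an involutive distribution of rank $d_0|\cdots|d_n$ on an $n$-manifold $\cM$. Then every $p\in M$ lies in a chart $U'$, with coordinates $x^\alpha$ of degree $0$ and $e_j^{\beta_j}$ of degree $j$, for which
$$
\cD(U')=\Big\langle
\frac{\partial}{\partial x^1},\ldots,\frac{\partial}{\partial x^{d_0}},
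\frac{\partial}{\partial e_1^1},\ldots,\frac{\partial}{\partial e_1^{d_1}},\ldots,
\frac{\partial}{\partial e_n^1},\ldots,\frac{\partial}{\partial e_n^{d_n}}
\Big\rangle.
$$
\end{theorem}

\begin{proof}
Let $L$ and $Y_a$ be as in \eqref{eq:LY}. When $|z^i|=0$, the coefficient of $\partial_{z^i}$ in $L$ is a combination of the $y^b$ of degree $0$, which vanish at $p$. So Lemma~\ref{lem:transport} applies to $L$. Let $g^i$ be the solution over $W$ of
$$
Lg^i=0,\qquad g^i_0=z^i,
$$
and set $\tilde z^i=g^i_1=Tz^i$. Since $Ly^a=0$, we have $Ty^a=y^a$. By Lemma~\ref{lem:transport}\,(b), $\{y^a,\tilde z^i\}$ are coordinates over the neighborhood $U'=W_1$ of $p$.

By Lemma~\ref{lem:radial} and \eqref{eq:ends}, the homogeneous function $Y_ag^i$ satisfies
$$
L(Y_ag^i)=Y_a(Lg^i)=0,\qquad (Y_ag^i)_0=\partial_{y^a}z^i=0.
$$
The uniqueness in Lemma~\ref{lem:transport}\,(a) forces $Y_ag^i=0$, and at $t=1$ this says that $X_a\tilde z^i=0$. Since also $X_ay^b=\delta_a^b$, formula \eqref{eq:expand} shows that $X_a=\partial/\partial y^a$ in the coordinates $\{y^a,\tilde z^i\}$. By Lemma~\ref{lem:frame}, these vector fields generate $\cD(U')$, and $d_k$ of the $y^a$ have degree $k$. It only remains to rename the coordinates, listing the $y^a$ first in each degree.
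\end{proof}

We close with an example that has generators of both parities.

\begin{example}
On $\bR^{1|2|1}$, with coordinates $x,e^1,e^2,z$ of degrees $0,1,1,2$, the vector fields
$$
\partial_x+(z-e^1e^2)\,\partial_z,\qquad
\partial_{e^1}+e^2\,\partial_z,\qquad
\partial_{e^2}-e^1\,\partial_z
$$
commute and have the form \eqref{eq:frame}, with $\{y^a\}=\{x,e^1,e^2\}$. Here
$$
L=\partial_t+\big(x\,(z-t^2e^1e^2)+2t\,e^1e^2\big)\,\partial_z,
$$
and the solution of $Lg=0$ with $g_0=z$ is $g=\exp(-tx)\,(z-t^2e^1e^2)$. Replacing $z$ by $\tilde z=\exp(-x)\,(z-e^1e^2)$ turns the three generators into $\partial_x$, $\partial_{e^1}$ and $\partial_{e^2}$.
\hfill $\diamond$
\end{example}

\end{document}
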